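\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,cite}
\usepackage[left=2.6cm,right=2.6cm,top=2.9cm,bottom=2.9cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\R}{\mathbb R}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1 (#2).}\ }

\title[Delaunay asymptotics for Hartree equations]{Delaunay asymptotics of singular solutions to critical Hartree equations in high dimensions}
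\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study positive solutions of the critical Hartree equation with kernel $|x|^{\alpha-n}$ near an isolated singularity. Andrade, Feng, Piccione and Yang conjectured that every such solution satisfies
\[
u(x)=u_*(x)\bigl(1+\cO(|x|^\gamma)\bigr)\qquad\text{as }x\to0,
\]
where $u_*$ is a global solution and $|x|^{(n-2)/2}u_*$ is periodic in $\log|x|$. We prove this for every real $\alpha\in[\delta n,(1-\delta)n]$, where $\delta>0$ is arbitrary and $n\ge n_0(\delta)$. In the same range we show that all global singular solutions have this periodic form. For every $n\ge3$ and $2<\alpha<n$, we prove the sharp lower bound at the singularity, and we obtain both conclusions for solutions of small necksize. The main tool is a Sturm-type theorem for the Gaussian convolution equation that arises as $n\to\infty$.
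\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the behavior near the origin of positive solutions of
\begin{equation}\tag{$\mathcal P_R$}\label{P}
-\Delta u=\frac1p\left(\int_{B_R}\frac{u(y)^p}{|x-y|^{n-\alpha}}\ud y\right)u^{p-1}
\quad\text{in }B_R\setminus\{0\},\qquad p:=\frac{n+\alpha}{n-2}.
\end{equation}
Here $n\ge3$, $0<\alpha<n$ and $0<R\le\infty$, with $B_\infty=\R^n$. We call the problem \emph{local} if $R<\infty$ and \emph{global} if $R=\infty$. Solutions are positive and of class $C^2$ away from the origin, and they are \emph{singular} if $u(x)\to+\infty$ as $x\to0$. A \emph{Delaunay solution} is a global solution of the form
\[
u_*(x)=|x|^{-(n-2)/2}\,\mathsf U(-\log|x|),
\]
where $\mathsf U$ is positive, smooth and periodic. Constant $\mathsf U$ is allowed.

Equations of Hartree or Choquard type model a wave function that interacts with the field it generates; see the survey \cite{MVS}. The exponent in \eqref{P} is the one for which the equation is conformally invariant. The following facts are our starting point.

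\begin{theorem}[{\cite[Theorems 1.1, 1.2, 1.4 and Proposition 4.1]{AFPY}}]\label{thm:known}
Let $n\ge3$ and $0<\alpha<n$.
\begin{enumerate}
\item[(i)] A positive $C^2$ solution of the global equation on all of $\R^n$ is a bubble, that is, a fixed multiple of $(\mu/(1+\mu^2|x-x_0|^2))^{(n-2)/2}$ for some $\mu>0$ and $x_0\in\R^n$.
\item[(ii)] Global singular solutions are radial.
\item[(iii)] A local singular solution belongs to $L^p(B_R)$. Near the origin it satisfies $u\le C|x|^{-(n-2)/2}$ and $u=\bar u(|x|)(1+\cO(|x|))$, where $\bar u$ is the spherical mean.
\end{enumerate}
\end{theorem}

Part (i) goes back to Le \cite{Le}. For the Yamabe equation, radial symmetry leads to an ordinary differential equation, and its phase portrait completes the description of the singularity. For \eqref{P} the radial equation is still nonlocal. Andrade, Feng, Piccione and Yang stated the expected answer as follows.

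\begin{conjecture}[{\cite[Conjecture 1.5]{AFPY}}]\label{conj}
Let $n\ge3$ and $0<\alpha<n$.
\begin{enumerate}
\item[(i)] There is a Delaunay solution with nonconstant $\mathsf U$.
\item[(ii)] For every local singular solution $u$ there are a Delaunay solution $u_*$ and $\gamma>0$ such that
\begin{equation}\label{asym}
u(x)=u_*(x)\bigl(1+\cO(|x|^\gamma)\bigr)\qquad\text{as }x\to0.
\end{equation}
\end{enumerate}
\end{conjecture}

Our main result proves the conjecture on an interval of exponents whose relative length in $(0,n)$ tends to $1$ as $n\to\infty$. It places no restriction on the solution.

\begin{theorem}[Classification and asymptotics]\label{thm:main}
For every $\delta\in(0,1/2)$ there is $n_0$ such that the following holds whenever $n\ge n_0$ and $\delta n\le\alpha\le(1-\delta)n$.
\begin{enumerate}
\item[(i)] Every global singular solution is a Delaunay solution, and its function $\mathsf U$ is even about some point.
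\item[(ii)] Both parts of Conjecture~\ref{conj} are true.
\end{enumerate}
\end{theorem}

The second result holds in every dimension. We call $\liminf_{x\to0}|x|^{(n-2)/2}u(x)$ the \emph{necksize} of $u$. The Pohozaev invariant $\cH$ is defined in \eqref{H} below.

\begin{theorem}[Lower bound and small necksize]\label{thm:neck}
Let $n\ge3$ and $2<\alpha<n$.
\begin{enumerate}
\item[(i)] Every singular solution, local or global, has positive necksize.
\item[(ii)] There is $\varepsilon_0>0$ such that every local singular solution of necksize less than $\varepsilon_0$ satisfies \eqref{asym}. Every global singular solution of necksize less than $\varepsilon_0$ is a Delaunay solution. Two such global solutions with the same Pohozaev invariant differ by a dilation.
\item[(iii)] There are Delaunay solutions with nonconstant $\mathsf U$ and arbitrarily small necksize.
\end{enumerate}
\end{theorem}

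\begin{remark}
We do not settle Conjecture~\ref{conj} for all parameters. Outside the range of Theorem~\ref{thm:main}, we prove \eqref{asym} only for $\alpha>2$ and small necksize. The numbers $n_0$ and $\varepsilon_0$ come from compactness arguments and are not explicit.
\end{remark}

The proof has three parts. First, if $n\to\infty$ and $\alpha/n\to\theta\in(0,1)$, then after a rescaling of $\log|x|$ the Hartree potential converges to a solution of
\begin{equation}\tag{$\mathcal G$}\label{G}
\phi=G*\phi^P\quad\text{on }\R,\qquad G(t)=(2\pi)^{-1/2}e^{-t^2/2},
\end{equation}
with $P=(1+\theta)/(1-\theta)$. This equation and its Gaussian solution are known from $p$-adic string theory \cite{BFOW}. We show that a bounded solution of \eqref{G} is determined by its value and derivative at one point. This yields a complete classification, together with a nondegeneracy statement.

Second, a solution that comes close to a periodic solution of \eqref{G} is almost symmetric about each critical point. The errors are exponentially small, and composing reflections gives periodicity. Third, a solution that never does so is a chain of widely separated bubbles. We show that the Pohozaev invariant fixes the distance between neighboring bubbles, with estimates that are uniform in the distance and in the dimension. With the dimension fixed, this last argument gives Theorem~\ref{thm:neck}(ii).

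For the Yamabe equation the analogue of \eqref{asym} is due to Caffarelli, Gidas and Spruck \cite{CGS} and Korevaar, Mazzeo, Pacard and Schoen \cite{KMPS}. Our proof of the lower bound adapts the Pohozaev argument of \cite{KMPS}. Frank and K\"onig \cite{FK} classified singular solutions of the fourth-order equation. Following van den Berg \cite{vdB}, they derived periodicity from uniqueness with two Cauchy data, and we use the same reflection argument. K\"onig \cite{Ko} recently treated all polyharmonic orders. The idea in Lemma~\ref{lem:zeros} of testing against translates of the kernel that follow the sign changes of the solution is taken from his paper. The critical Lane--Emden system is treated in \cite{HJZZ}.

Among nonlocal equations, the fractional Yamabe equation of order close to two was studied in \cite{ADORW}; our scheme also passes through a limit equation. Jin, Liao and Xiong \cite{JLX} and Bogo \cite{Bo} settled the boundary Yamabe equation, and \cite{JLX} announces an extension to the fractional Yamabe equation. The parametrization by a Hamiltonian appears in \cite{JLX}, and chains of bubbles for a nonlocal equation appear in \cite{ADGW}. Periodic solutions were constructed variationally in \cite{JX} and, for fractional Hartree equations, in \cite{AFPY2}. Theorem~\ref{thm:neck}(iii) follows that approach.

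Section~\ref{sec:prelim} proves the lower bound and reduces both theorems to Proposition~\ref{prop:key}. Section~\ref{sec:gauss} studies \eqref{G}. Sections~\ref{sec:periodic} and~\ref{sec:chain} treat the two alternatives above, and Section~\ref{sec:end} completes the proofs.

\section{Preliminaries}\label{sec:prelim}

From now on $2<\alpha<n$. We set
\[
\beta=\frac{n-2}2,\qquad m=\frac{n-\alpha}2,\qquad
\ell=\sqrt{\frac{\alpha-2}{m(m+\alpha-2)}},\qquad h=\frac1{\beta\ell}.
\]
Then $0<m<\beta$, $p\beta=n-m$ and $m+(p-2)\beta=2$. We work with sequences $(n_k,\alpha_k)$ of two types:
\begin{itemize}
\item[(F)] $(n_k,\alpha_k)$ does not depend on $k$;
\item[(G)] $n_k\to\infty$ and $\alpha_k/n_k\to\theta\in(0,1)$.
\end{itemize}
In case (G) we have $\ell\to0$, $h\to0$, $p\to1+\theta$, $m/\beta\to1-\theta$ and $m\ell^2\to2\theta/(1+\theta)$.

The index $k$ is usually omitted, and statements about sequences are meant for large $k$. The constants $c,C>0$ do not depend on $k$, while $C_k$ may. In Subsection~\ref{sub:lower} and Lemma~\ref{lem:glue}, the pair $(n,\alpha)$ is fixed.

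\subsection{Emden--Fowler transform}
Let $\mathrm d\omega$ be the uniform probability measure on $\mathbb S^{n-1}$, and put
\[
k_\alpha(t)=\int(2\cosh t-2\omega_1)^{-m}\ud\omega,\qquad K(t)=c_*k_\alpha(\ell t),
\]
where $c_*$ is chosen so that $\int_\R K=1$. Let $\mathcal K(t,\omega,\omega')=c_*(2\cosh\ell t-2\omega\cdot\omega')^{-m}$. Write $u(e^{-\ell t}\omega)=c_0e^{\beta\ell t}\cU(t,\omega)$, with $\cU=0$ when $e^{-\ell t}\ge R$. For a suitable $c_0=c_0(n,\alpha)$, equation \eqref{P} becomes
\begin{equation}\label{cyl}
-h^2\cU_{tt}-\beta^{-2}\Delta_\omega\cU+\cU=\cV\,\cU^{p-1},\qquad
\cV(t,\omega)=\iint\mathcal K(t-s,\omega,\omega')\,\cU(s,\omega')^p\ud\omega'\ud s.
\end{equation}
Radial global solutions therefore correspond to positive solutions of
\begin{equation}\tag{$\mathcal E$}\label{E}
-h^2U''+U=VU^{p-1},\qquad V=K*U^p\qquad\text{on }\R.
\end{equation}
One solution is $U=V=1$. The bubbles centered at the origin give the translates of
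\begin{equation}\label{bubble}
B=b_0e^{-\psi},\qquad W=K*B^p=b_1e^{-m\psi/\beta},\qquad \psi(t)=\beta\log\cosh\ell t,
\end{equation}
and $WB^{p-2}=(1+1/\beta)\cosh^{-2}\ell t$. The Pohozaev invariant of $U$ is
\begin{equation}\label{H}
\cH=\frac p2\bigl(U^2-h^2U'^2\bigr)-VU^p+\iint_{s<t<s'}|K'(s'-s)|\,U(s)^pU(s')^p\ud s\ud s'.
\end{equation}
The double integral has derivative $U^pV'$ in $t$, so $\cH$ is constant for bounded solutions of \eqref{E}.

\begin{lemma}[The kernel]\label{lem:K}
The function $K$ is even, log-concave and of class $C^1$, and $|K'|\le m\ell K$. For fixed $(n,\alpha)$ it is comparable to $e^{-m\ell|t|}$. In case {\rm(G)},
\begin{equation}\label{KG}
K\to G\ \text{ in }C^2(\R),\qquad K+|K'|+|K''|\le Ce^{-|t|}.
\end{equation}
In both cases there is $D\ge\sup_kh_k$ such that
\begin{equation}\label{Kb}
K\le Ce^{-c|t|},\qquad |K'|\le C(1+|t|)K,\qquad c\le-\frac{K''(t)}{K'(t)}\le Ct\quad\text{for }t\ge D.
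\end{equation}
\end{lemma}

\begin{proof}
We have $k_\alpha(t)=e^{-m|t|}\,{}_2F_1(m,1-\frac\alpha2;\frac n2;e^{-2|t|})$. By Euler's integral, $k_\alpha(t)$ is a multiple of
\[
\int_\R j(s)j(s+t)\ud s,\qquad j(s)=e^{-ms}(1-e^{-2s})^{\alpha/2-1}\mathbf 1_{s>0}.
\]
The function $j$ is log-concave and lies in $W^{1,1}(\R)$. Hence $K$ is even, log-concave and $C^1$. The binomial series gives
\begin{equation}\label{series}
k_\alpha(t)=\sum_{i\ge0}a_i\cosh^{-m-2i}t,\qquad a_i>0.
\end{equation}
Thus $K$ is comparable to $e^{-m\ell|t|}$, and both $K'/K$ and $K''/K'$ tend to $-m\ell$ at $+\infty$. With log-concavity, this proves the first two assertions, and also \eqref{Kb} in case (F).

In case (G), the maximum point $s_*$ of $j$ satisfies $e^{2s_*}=(m+\alpha-2)/m$, so it stays in a compact subset of $(0,\infty)$. Moreover, $\ell^2(\log j)''(s_*)=-2$, and $\ell^3(\log j)'''\to0$ near $s_*$. Hence $j(s_*+\ell s)/j(s_*)\to e^{-s^2}$ locally uniformly. By log-concavity these functions are at most $Ce^{-3|s|}$. It follows that $K\to G$ uniformly and $K\le Ce^{-2|t|}$.

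The same holds for the probability densities $K_1,K_2$ proportional to $k_{\alpha-2}(\ell t)$ and $k_{\alpha-4}(\ell t)$. Differentiating the definition of $k_\alpha$ gives
\[
K'=-c_1\ell^{-1}\sinh(\ell t)K_1,\qquad K_1'=-c_2\ell^{-1}\sinh(\ell t)K_2.
\]
Integration over $[0,1]$ shows that $c_1,c_2\to1$, and \eqref{KG} follows.

By \eqref{series}, $-K'/(K\tanh\ell t)$ is a weighted mean of the numbers $\ell(m+2i)$, and it is nonincreasing for $t>0$. Comparison with its limit at $0$ gives $|K'|\le C|t|K$. Likewise $|K_1'|\le C|t|K_1$. Finally,
\[
-K''/K'=-K_1'/K_1-\ell\coth\ell t,
\]
and $-K_1'/K_1$ is increasing and converges locally to $t$. This proves \eqref{Kb}.
\end{proof}

In case (G), the relations $b_1b_0^{p-2}\to1$ and $b_1=b_0^p\int Ke^{-p\psi}$ show that $b_0$ and $b_1$ have positive limits. Both $W$ and $B^{2-p}$ converge uniformly to the solution
\begin{equation}\label{phi0}
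\phi_0(t)=P^{1/(2P-2)}\exp\bigl(-(1-1/P)t^2/2\bigr)
\end{equation}
of \eqref{G}. In both cases $\psi'$ is concave and increasing on $[0,\infty)$, with $\psi'(0)=0$ and $\psi'(1)\ge c$.

\subsection{Lower bound}\label{sub:lower}
For a local singular solution, let $U$ and $V$ be the means of $\cU$ and $\cV$ over the sphere. Theorem~\ref{thm:known}(iii) gives $\cU=U(1+\cO(e^{-\ell t}))$. In the integral for $\cV$, we use this for $s>t/2$, and we use $\mathcal K=K(1+\cO(e^{-\ell t/2}))$ for $s<t/2$. As $t\to+\infty$, we obtain
\begin{equation}\label{mean}
\cV=V\bigl(1+\cO(e^{-\ell t/2})\bigr),\qquad -h^2U''+U=\bigl(1+\cO(e^{-\ell t/2})\bigr)VU^{p-1}.
\end{equation}

\begin{proposition}\label{prop:lower}
\begin{enumerate}
\item[(i)] For a local singular solution, $\liminf_{t\to+\infty}U>0$.
\item[(ii)] A positive solution of \eqref{E} is bounded. Either it is a translate of $B$, or its infimum is positive.
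\item[(iii)] There is $\varepsilon_1>0$ such that every solution of \eqref{E} with $0<\inf U<\varepsilon_1$ has $\cH>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We treat the local and the global situations together. In the local one, all times considered tend to $+\infty$. Put $Q=VU^{p-2}$.

\step{1}{Upper bounds}
The function $a=hU'/U$ satisfies $ha'\le1-a^2$. Since it does not blow up, $|a|\le1+o(1)$, and $|a|\le1$ for solutions of \eqref{E}. Also $|V'|\le m\ell V$. Thus $U$, $V$ and $Q$ vary by bounded factors on unit intervals. Testing the equation with a cutoff function gives $Q\le C$. Since $V\ge cU^p$, we get $U\le C$, and then $V\le C$. For \eqref{E}, these constants depend only on $n$ and $\alpha$.

\step{2}{$Q$ is small where $U$ is small}
Let $U_i$ be solutions of \eqref{E}, or translates $U(t_i+\cdot)$ with $t_i\to+\infty$. Suppose that $U_i(0)\to0$. We claim that $Q_i(0)\to0$. This is clear if $p>2$.

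Let $p\le2$, and suppose that $Q_i(0)\ge c$. Fix $A>0$. On $[-A,A]$ we have $U_i^p/V_i(0)\le C_AU_i(0)^{2p-2}\to0$. So at least a third of the integral $V_i(0)$ comes from one of the half-lines $\pm s>A$, say from $s>A$. Then $V_i(A)\ge ce^{m\ell A}V_i(0)$, while $U_i(A)\le2e^{\beta\ell A}U_i(0)$. Hence $Q_i(A)\ge ce^{2\ell A}$, with $c$ independent of $A$. For large $A$ this contradicts Step 1.

By \eqref{H}, $\cH\ge(p/2-Q)U^2$ at a critical point of $U$. If $\inf U>0$, some limit of translates of $U$ attains this infimum and has the same invariant. This proves (iii).

\step{3}{If $\liminf U=0$ at $+\infty$, then $U\to0$}
Otherwise $U$ has critical points $t_i\to+\infty$ with $U(t_i)\to0$. Consider
\begin{align*}
&\int\Bigl[\frac p2\bigl(\cU^2+\beta^{-2}|\nabla_\omega\cU|^2-h^2\cU_t^2\bigr)-\cV\,\cU^p\Bigr]\ud\omega\\
&\qquad+\iint_{s<t<s'}\iint|\mathcal K_t(s'-s,\omega,\omega')|\,\cU(s,\omega)^p\,\cU(s',\omega')^p\ud\omega\ud\omega'\ud s\ud s'.
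\end{align*}
The kernel $\mathcal K_t$ is integrable and decays exponentially. By \eqref{cyl}, the two terms have derivatives $\mp\int\cV_t\,\cU^p\ud\omega$, so their sum is constant.

Since $Q\le C$, the functions $\cU(t_i+\cdot,\cdot)/U(t_i)$ are precompact in $C^1_{\rm loc}$. Their limits do not depend on $\omega$. Hence $|\cU_t|+|\nabla_\omega\cU|=o(U)$ at $t_i$. By Step 2, the constant is at least $(p/2-o(1))U(t_i)^2$, so it is positive. On the other hand, $\cU(t_i+\cdot,\cdot)\to0$ locally uniformly, so both terms tend to zero along $t_i$. This is a contradiction.

\step{4}{Removability}
Suppose that $U\to0$ at $+\infty$. Then $Q\to0$, and the maximum principle gives $U=\cO(e^{-a\ell t})$ for every $a<\beta$. Since $p\beta>m$, we get $V=\cO(e^{-m\ell t})$ and $VU^{p-1}=\cO(e^{-(\beta+1)\ell t})$. Hence $U=\cO(e^{-\beta\ell t})$, which means that $u$ is bounded near the origin. This proves (i).

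If a solution of \eqref{E} has infimum zero, then after replacing $t$ by $-t$ if necessary, $u$ is again bounded near the origin. It then solves the equation across the origin in the sense of distributions. It is positive there by the minimum principle, and $C^2$ by elliptic regularity. Theorem~\ref{thm:known}(i) now gives (ii).
\end{proof}

\subsection{Profiles with a defect}

\begin{definition}
A \emph{profile} with \emph{defect} $e$ is a function $U\in C^2(\R)$, bounded above and bounded below by a positive constant, such that
\begin{equation}\label{Ee}
-h^2U''+U=(1+e)VU^{p-1},\qquad V=K*U^p,\qquad |e|\le\tfrac12.
\end{equation}
It is \emph{asymptotically periodic} if $U(t+T)-U(t)$ decays exponentially as $t\to+\infty$, for some $T>0$. A sequence of profiles is \emph{admissible} if
\begin{equation}\label{adm}
|e_k(t)|\le\epsilon_k\exp(-\gamma_k|t|),\qquad 0<\gamma_k\le\frac1k,\qquad
0\le\epsilon_k\le\frac{\gamma_k}k\min\{1,h_k\}\min\{1,\inf U_k\}^2.
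\end{equation}
We take $\epsilon_k=0$ when $e_k=0$.
\end{definition}

Every profile satisfies $h|U'|\le U$. The expression \eqref{H} now depends on $t$, with
\begin{equation}\label{Hprime}
\cH'=eV(U^p)'.
\end{equation}
Suppose that $U$ is asymptotically periodic and that $e\to0$ at $+\infty$. Then $U_*=\lim_{j\to\infty}U(\cdot+jT)$ is a positive periodic solution of \eqref{E}, and $U-U_*$ decays exponentially. The function $U_*$ is smooth by the equation.

\begin{lemma}\label{lem:glue}
Let $U$ be the mean of a local singular solution, and let $\gamma_0=\frac\ell2\min\{1,m\}$. For every $\epsilon>0$ there is a profile that coincides with a translate of $U$ near $+\infty$, is bounded below by $\frac12\liminf_{t\to+\infty}U$, and has defect $|e|\le\epsilon\exp(-\gamma_0|t|)$.
\end{lemma}

\begin{proof}
Replace $U$ by a positive constant to the left of some large time. By \eqref{mean} and Proposition~\ref{prop:lower}, $U$ satisfies \eqref{Ee} near $+\infty$ with $e=\cO(\exp(-\gamma_0t))$. Choose $t_i\to+\infty$ such that $U_i=U(t_i+\cdot)$ converges in $C^2_{\rm loc}$ to a solution $U_\infty$ of \eqref{E}.

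Let $\chi$ be a smooth step from $0$ on $(-\infty,-1]$ to $1$ on $[1,\infty)$. Consider $\chi U_i+(1-\chi)U_\infty$. Its defect tends to zero on $[-1,1]$. On each remaining half-line, the gluing changes the convolution by at most
\[
Ce^{-m\ell|t|}\int_\R e^{-m\ell|s|}\,|U_i^p-U_\infty^p|\ud s=o(1)\,e^{-m\ell|t|}.
\]
It suffices to take $i$ large.
\end{proof}

Both theorems will follow from the next statement, which is proved in Section~\ref{sec:end}.

\begin{proposition}\label{prop:key}
Let $(U_k)$ be admissible. In case {\rm(F)}, assume also that $\inf U_k\to0$. Then, along a subsequence, $U_k$ is asymptotically periodic. If moreover $e_k=0$, then $U_k$ is periodic and even about some point.
\end{proposition}

\subsection{Compactness}
When $p<2$, the power $U^{p-1}$ is not Lipschitz at zero. We avoid this difficulty by a change of unknown. Put
\[
\sigma=\begin{cases}2-p,&p<2,\\ m/\beta,&p\ge2,\end{cases}\qquad
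Y=U^\sigma,\qquad P=\frac p\sigma,\qquad q=\frac{p-2+\sigma}\sigma.
\]
Then $0<\sigma<1$ and $P+1\ge2/\sigma$. We have $q=0$ if $p<2$, and $q=2/m\ge1$ otherwise. In case (G), $q=0$ and $P$ tends to the exponent in \eqref{G}. For the bubble we write $Y_B=B^\sigma$, so that $W\le CY_B$. Equation \eqref{Ee} reads $V=K*Y^P$ and
\begin{equation}\label{A}
\mathcal A[Y,V]:=-\frac{h^2}\sigma\Bigl(Y''+\frac{1-\sigma}\sigma\frac{Y'^2}Y\Bigr)+Y-VY^q=eVY^q.
\end{equation}

Let $(Y,V)$ and $(\hat Y,\hat V)$ be bounded pairs with $Y,\hat Y>0$, $h|Y'|\le CY$ and $h|\hat Y'|\le C\hat Y$. We always write $y=Y-\hat Y$ and $z=V-\hat V$. Integration along $Y_\vartheta=\hat Y+\vartheta y$ gives
\begin{equation}\label{diff}
\mathcal Ly:=-\frac{h^2}\sigma y''-hby'+(1+a)y=VY^q-\hat V\hat Y^q+\mathcal A[Y,V]-\mathcal A[\hat Y,\hat V],
\end{equation}
where
\[
b=\frac{2(1-\sigma)}{\sigma^2}\int_0^1\frac{hY_\vartheta'}{Y_\vartheta}\ud\vartheta,\qquad
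a=\frac{1-\sigma}{\sigma^2}\int_0^1\Bigl(\frac{hY_\vartheta'}{Y_\vartheta}\Bigr)^2\ud\vartheta.
\]
For any operator $\mathcal L$ of this form with $|b|\le C$ and $0\le a\le C$, and any bounded $y$, we have
\begin{equation}\label{ode}
|y(t)|+h|y'(t)|\le C\sup_se^{-\gamma_1|t-s|}|\mathcal Ly(s)|,
\end{equation}
with $\gamma_1\in(0,1)$ independent of $k$. Indeed, $\mathcal L\cosh\gamma_1(\cdot-t)\ge\frac12\cosh\gamma_1(\cdot-t)$ for small $\gamma_1$, so the maximum principle bounds $y$. The equation on an interval of length $h$ then bounds $hy'$.

\begin{lemma}\label{lem:compact}
Let $U_k$ be profiles with $\|e_k\|_\infty\to0$. Then $U$ and $V$ are uniformly bounded. In case {\rm(F)}, every sequence of translates of $(U,V)$ has a subsequence that converges in $C^2_{\rm loc}\times C^1_{\rm loc}$ to a nonnegative solution of \eqref{E}. In case {\rm(G)},
\[
\|Y-V\|_\infty+h\|Y'\|_\infty\to0,
\]
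and every sequence of translates of $V$ has a subsequence that converges in $C^2_{\rm loc}$ to a bounded nonnegative solution of \eqref{G}.
\end{lemma}

\begin{proof}
The function $U$ is the convolution of $(1+e)VU^{p-1}$ with $(2h)^{-1}\exp(-|t|/h)$. Since $h|(\log VU^{p-1})'|\le p$, it follows that $VU^{p-2}\le C$. In case (F) we also have $V\ge cU^p$. This gives the uniform bound, and compactness follows.

In case (G), the same inequality says that $Y\ge cV$. Let $M=\sup V$. The integral of $Y^P$ over any unit interval is at most $CM$, so $|V'|\le CM$ by \eqref{KG}. Hence $V\ge M/2$ on an interval of length $c$. Therefore $cM^P\le CM$, and $M\le C$. The maximum principle gives $\sup Y\le2M$. Thus $V$ is bounded in $C^2$.

With $a=0$ and $b=(1-\sigma)hY'/(\sigma^2Y)$, equation \eqref{A} gives
\[
\mathcal L(Y-V)=\sigma^{-1}h^2V''+hbV'+eV,
\]
which tends to zero uniformly. We conclude by \eqref{ode} and \eqref{KG}.
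\end{proof}

We also need this observation for normalized differences in case (G). Let $0<\gamma<\gamma_1$, and suppose that $\mathcal Ly=\zeta+f$, with $y$ and $\zeta$ bounded for each $k$. Assume that
\[
|\zeta|+|\zeta'|+|\zeta''|\le Ce^{\gamma|t|},\qquad |f|\le o(1)e^{\gamma|t|},\qquad a\to0\ \text{ locally uniformly}.
\]
Since $\mathcal L(y-\zeta)=\sigma^{-1}h^2\zeta''+hb\zeta'-a\zeta+f$, estimate \eqref{ode} gives
\begin{equation}\label{slave}
y-\zeta\to0\quad\text{locally uniformly}.
\end{equation}
The assumption on $a$ holds when $Y,\hat Y$ have positive limits and $hY',h\hat Y'\to0$.

\section{The Gaussian limit equation}\label{sec:gauss}

In this section $P>1$ is fixed.

\subsection{Simple zeros}

\begin{lemma}\label{lem:zeros}
Let $\mathsf c$ be positive, bounded and continuous, and let $w\not\equiv0$ be a real solution of $w=G*(\mathsf cw)$. Assume that either
\begin{enumerate}
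\item[(a)] $w$ is bounded, or
\item[(b)] $w$ has polynomial growth, and its real zeros are uniformly separated.
\end{enumerate}
Then all real zeros of $w$ are simple.
\end{lemma}

\begin{proof}
Put $g=\mathsf cw$. The function $w$ is entire, and $|w(t+is)|\le C(1+|t|)^Ne^{s^2/2}$ for some $N$. Suppose that $w(0)=w'(0)=0$. We may assume that $w>0$ immediately to the right of $0$. Let $Z$ be the set of real points where $w$ changes sign.

\step{1}{A test function}
Let $\mathbb H$ be the Hilbert space of real functions with norm
\[
\|f\|_{\mathbb H}^2=\frac1{2\pi}\int|\hat f(\xi)|^2e^{\xi^2/2}\ud\xi
=\sqrt{\frac2\pi}\iint|f(t+is)|^2e^{-2s^2}\ud t\ud s.
\]
Its elements are entire. We have $\langle G(\cdot-x),f\rangle=f(x)$, and $\langle G*F,f\rangle=\int Ff$ for $F\in L^2$.

Define $\lambda(f)=f(0)$ if $0\notin Z$, and $\lambda(f)=f'(0)$ if $0\in Z$. This functional is represented by $\Psi_*=G$ or $\Psi_*=-G'$, respectively. Let $\Psi$ be the orthogonal projection of $\Psi_*$ onto
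\[
\mathbb H_Z=\{f\in\mathbb H:f=0\text{ on }Z\}.
\]
Let $2i$ be the largest even integer not exceeding the order of the zero of $w$ at $0$. Then $t^{-2i}e^{-t^2/4}w$ belongs to $\mathbb H_Z$, and $\lambda$ does not vanish on it. Thus $\Psi\ne0$.

Let $\Psi_j$ be the corresponding projection for the finite set $Z_j=Z\cap[-j,j]$. Then $\Psi_j\to\Psi$ in $\mathbb H$, and $\lambda(\Psi_j)=\|\Psi_j\|^2_{\mathbb H}>0$. The function $\Psi_j$ is a linear combination of $\Psi_*$ and the $G(\cdot-x)$ with $x\in Z_j$. So $e^{t^2/2}\Psi_j$ is a combination of the $e^{xt}$, $x\in Z_j$, and one more function, which is $1$ if $0\notin Z$ and $t$ if $0\in Z$.

By Rolle's theorem, $\Psi_j$ has at most $\#Z_j$ real zeros, counted with multiplicity. Hence it changes sign exactly on $Z_j$. It is positive immediately to the right of $0$. Letting $j\to\infty$, we obtain
\begin{equation}\label{sign}
g\Psi\ge0\quad\text{on }\R.
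\end{equation}
Since $w$ and $\Psi$ are nonzero entire functions, $g\Psi\not\equiv0$. We reach a contradiction by showing that $\int g\Psi=0$.

\step{2}{Case (a)}
Let $\chi(t)=e^{-\epsilon t^2}$ with $0<\epsilon\le1/4$. Then $\chi w\in\mathbb H_Z$ and $\lambda(\chi w)=0$. With $r=\chi w-G*(\chi g)$, this gives
\begin{equation}\label{cut}
0=\langle\chi w,\Psi\rangle=\int\chi g\Psi+\langle r,\Psi\rangle.
\end{equation}
Since $g$ is bounded,
\[
|r(t+is)|\le Ce^{s^2/2}\int G(x)\,|\chi(t+is)-\chi(t-x)|\ud x.
\]
Moreover,
\[
\|\chi(\cdot+is)-\chi\|_{L^2}\le C\epsilon^{1/4}(1+s^2)e^{\epsilon s^2},\qquad
\|\chi-\chi(\cdot-x)\|_{L^2}\le C\epsilon^{1/4}|x|.
\]
Hence $\|r(\cdot+is)\|_{L^2}\le C\epsilon^{1/4}(1+s^2)e^{3s^2/4}$, and $\|r\|_{\mathbb H}\le C\epsilon^{1/4}$. Let $\epsilon\to0$ in \eqref{cut}. By \eqref{sign} and monotone convergence, $\int g\Psi=0$.

\step{3}{Case (b)}
Since $Z$ is separated, Ingham's inequality \cite{In} gives
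\[
\int_{-A}^A\Bigl|\sum_{x\in Z}a_xe^{ix\xi}\Bigr|^2\ud\xi\ge c\sum_{x\in Z}|a_x|^2
\]
for large $A$. Thus the matrix $(G(x-x'))_{x,x'\in Z}$ is bounded and invertible on $\ell^2(Z)$. Conjugation by $e^{\epsilon|x|}$ changes it by $\cO(\epsilon)$ in norm. So for small $\epsilon$ it is also invertible on the space with this weight. Therefore $\Psi=\Psi_*-\sum_{x\in Z}a_xG(\cdot-x)$ with exponentially decaying coefficients. By Fubini's theorem,
\[
\int g\Psi=\lambda(w)-\sum_{x\in Z}a_xw(x)=0.\qedhere
\]
\end{proof}

\subsection{Classification of bounded solutions}

\begin{proposition}\label{prop:G}
A bounded nonnegative solution $\phi$ of \eqref{G} is determined by $(\phi(0),\phi'(0))$, and it is even about each of its critical points. It is zero, or a translate of $\phi_0$, or positive and periodic. If it is not constant, its critical points are nondegenerate.
\end{proposition}

\begin{proof}
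A nonzero solution is positive. Lemma~\ref{lem:zeros}(a), applied to the difference of two solutions, gives uniqueness and hence the symmetry. Applied to $\phi'$, it gives the last assertion. Two critical points yield two reflections, and therefore a period.

It remains to consider a solution with at most one critical point, which we place at $0$. Such a solution has limits at $\pm\infty$, and they belong to $\{0,1\}$. Whether or not the critical point exists, $w=|\phi'|$ is positive on $(0,\infty)$ and satisfies
\[
w(t)\ge\int_0^\infty\bigl(G(t-s)-G(t+s)\bigr)P\phi(s)^{P-1}w(s)\ud s,\qquad t>0.
\]
The largest eigenvalue of the positive kernel $G(t-s)-G(t+s)$ on $[A,2A]$ tends to $1$ as $A\to\infty$. If $\phi(+\infty)=1$, testing with its positive eigenfunction gives $1\ge P$, which is false. So $\phi\to0$ at $+\infty$, and likewise at $-\infty$. Iterating $\phi\le\frac12G*\phi+CG*\mathbf 1_{[-A,A]}$ shows that the decay is exponential.

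Put $\rho=\phi^P$ and $X=(1-1/P)t+\phi'/\phi$. We have $G*(t\rho)=t\phi+\phi'$ and $G*(\rho\phi'/\phi)=\phi'/P$. Hence $G*(\rho X)=\phi X$, and
\[
\frac12\iint G(t-s)\rho(t)\rho(s)\bigl(X(t)-X(s)\bigr)^2\ud s\ud t=\int\phi\rho X^2-\int\rho X\,G*(\rho X)=0.
\]
All integrals converge by the exponential decay. Thus $X$ is constant and $\phi$ is a Gaussian. The equation fixes its height, so $\phi$ is a translate of $\phi_0$.
\end{proof}

\subsection{The linearized equation}

\begin{proposition}\label{prop:jacobi}
Let $\phi$ be a positive periodic solution of \eqref{G}, possibly constant. There is $\gamma>0$ such that every solution $w\not\equiv0$ of
\begin{equation}\label{lin}
w=G*(P\phi^{P-1}w)
\end{equation}
with $|w|\le Ce^{\gamma|t|}$ has only simple zeros, and does not tend to zero at $+\infty$ or at $-\infty$. If $\phi=1$, then $w$ is a combination of $\cos\xi_0t$ and $\sin\xi_0t$, where $\xi_0=\sqrt{2\log P}$.
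\end{proposition}

\begin{proof}
Let $\phi$ be nonconstant with period $T$. By Lemma~\ref{lem:zeros}(a), the bounded solutions of \eqref{lin} form a space of dimension at most two. This space contains $\phi'$. Nonreal Floquet multipliers occur in conjugate pairs, so the only possible multipliers on the unit circle are $\pm1$.

We now use the standard Floquet argument; see \cite{Ku}. The operators
\[
\mathcal T_\xi f=e^{-i\xi t}\,G*(P\phi^{P-1}e^{i\xi t}f)
\]
form an entire family of compact operators on $C(\R/T\mathbb Z)$. The operator $I-\mathcal T_\xi$ is invertible for real $\xi\notin\frac\pi T\mathbb Z$. By the analytic Fredholm theorem its inverse is meromorphic, and its poles repeat with period $2\pi/T$. Choose $\gamma$ so that all poles with $|\operatorname{Im}\xi|\le2\gamma$ are real.

Use a cutoff to write $w=w_++w_-$, where $w_\pm$ vanishes near $\mp\infty$. The function
\[
f=w_+-G*(P\phi^{P-1}w_+)=-w_-+G*(P\phi^{P-1}w_-)
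\]
decays faster than any exponential. Its Floquet transform $f_\xi(t)=\sum_jf(t+jT)e^{-i\xi(t+jT)}$ is therefore entire in $\xi$. The function $\pm w_\pm$ is the mean of $e^{i\xi t}(I-\mathcal T_\xi)^{-1}f_\xi$ over one period of the line $\operatorname{Im}\xi=\mp2\gamma$. By the residue theorem,
\[
w(t)=\sum_{i=0}^Nt^iw_i(t),
\]
where the $w_i$ are smooth and $2T$-periodic, and $w_N\not\equiv0$.

In particular, $w$ does not tend to zero at either end. The coefficient $w_N$ is the limit of $(2jT)^{-N}w(\cdot+2jT)$, so it is a bounded solution of \eqref{lin} and has simple zeros. Hence the zeros of $w$ are uniformly separated, and Lemma~\ref{lem:zeros}(b) applies.

If $\phi=1$, the same contour argument applies with the Fourier transform. In a strip around the real axis, the only zeros of $1-Pe^{-\xi^2/2}$ are the simple zeros $\pm\xi_0$.
\end{proof}

\section{Profiles near a periodic solution}\label{sec:periodic}

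Throughout this section we are in case (G). We fix a positive periodic solution $\phi$ of \eqref{G}, possibly $\phi=1$, and put $\Gamma=\{(\phi(t),\phi'(t)):t\in\R\}$. We fix $\gamma\in(0,\gamma_1)$ as in Proposition~\ref{prop:jacobi}, and write $\|f\|_\gamma=\sup e^{-\gamma|t|}|f(t)|$.

\subsection{Dependence on two Cauchy data}

\begin{lemma}\label{lem:stab}
There are $\eta,C>0$ such that the following holds for large $k$ and all $0<A\le\infty$. Let $U,\hat U$ be profiles with defects $|e|,|\hat e|\le\eta$. Suppose that $(V,V')$ and $(\hat V,\hat V')$ stay within distance $\eta$ of $\Gamma$ on $(-A,A)$. Then
\[
\|y\|_\gamma+\|z\|_\gamma+\|z'\|_\gamma+\|z''\|_\gamma
\le C\bigl(|z(0)|+|z'(0)|+e^{-\gamma A}+\|e\|_\gamma+\|\hat e\|_\gamma\bigr).
\]
\end{lemma}

\begin{proof}
We have $\mathcal Ly=z+eV-\hat e\hat V$ and $z=K*(Y^P-\hat Y^P)$. Put $M=\|z\|_\gamma$. By \eqref{ode} and \eqref{KG}, the left side is at most $C(M+\|e\|_\gamma+\|\hat e\|_\gamma)$. If the lemma fails, there is a sequence with $k\to\infty$ and $\eta\to0$ along which the sum in parentheses on the right side is $o(M)$.

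Choose $t_k$ with $|z(t_k)|\ge N/2$, where $N=Me^{\gamma|t_k|}$. Since $z$ is uniformly bounded, $N\le C$. Together with $e^{-\gamma A}=o(M)$, this gives $A-|t_k|\to\infty$. By Lemma~\ref{lem:compact} and Proposition~\ref{prop:G}, we may assume that $V(t_k+\cdot)$ and $\hat V(t_k+\cdot)$ converge to translates $\phi_1$ and $\phi_2$ of $\phi$.

The functions $z(t_k+t)/N$ and their first two derivatives are bounded by $Ce^{\gamma(|t_k+t|-|t_k|)}$. Along a subsequence they converge in $C^1_{\rm loc}$ to some $w$ with $|w(0)|\ge1/2$ and $|w|\le e^{\gamma|t|}$. If $t_k$ is bounded, $w$ has a double zero. If $t_k\to\pm\infty$, then $w\to0$ at $\mp\infty$.

If $N$ has a positive limit, $w$ is a multiple of the periodic function $\phi_1-\phi_2$, and both alternatives are impossible by Proposition~\ref{prop:G}. If $N\to0$, then $\phi_1=\phi_2$, and $y(t_k+\cdot)/N\to w$ by \eqref{slave}. So $w$ solves \eqref{lin} for $\phi_1$. Both alternatives now contradict Proposition~\ref{prop:jacobi}.
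\end{proof}

\subsection{Periodicity}

\begin{proposition}\label{prop:near}
Let $(U_k)$ be admissible. Suppose that either
\begin{enumerate}
\item[(a)] $\phi$ is not constant, and $V_k(s_k+\cdot)\to\phi$ locally for some $s_k$, or
\item[(b)] $\phi=1$, and $V_k\to1$ uniformly.
\end{enumerate}
Then the conclusions of Proposition~\ref{prop:key} hold for large $k$.
\end{proposition}

\begin{proof}
In case (a), let $T$ be the least period of $\phi$. Let $I$ be the maximal open interval around $s_k$ on which $(V,V')$ is at distance less than $\eta$ from $\Gamma$. We are free to decrease $\eta$. In case (b), put $T=2\pi/\xi_0$ and $I=\R$. Define
\[
\delta(t)=\exp\bigl(-\gamma\operatorname{dist}(t,\partial I)\bigr)+\epsilon_k\exp(-\gamma_k|t|),
\]
where the first term is zero if $I=\R$.

\step{1}{Reflection}
Let $t_j\in I$ be a critical point of $V$. Lemma~\ref{lem:stab}, applied to $U(t_j+\cdot)$ and $U(t_j-\cdot)$, gives
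\begin{equation}\label{refl}
\begin{aligned}
&|Y(t_j+s)-Y(t_j-s)|+|V(t_j+s)-V(t_j-s)|\\
&\qquad+|V'(t_j+s)+V'(t_j-s)|\le C\delta(t_j)e^{\gamma|s|}.
\end{aligned}
\end{equation}
Put $N_j=1$ in case (a), and $N_j=|V(t_j)-1|$ in case (b). Fix a small $\kappa>0$. We call $t_j$ \emph{regular} if $N_j>0$ and $V$ is within $\kappa N_j$ of a model in $C^2([t_j-3T,t_j+3T])$. The model is a translate of $\phi$ in case (a), and $1\pm N_j\cos\xi_0(t-t_j)$ in case (b).

If $t_j$ is regular, the adjacent critical points $t_{j\pm1}$ are close to $t_j\pm T/2$, and $|V''|\ge cN_j$ near them. Taking $s=t_j-t_{j-1}$ in \eqref{refl}, we find
\begin{equation}\label{rec}
|V(t_{j+1})-V(t_{j-1})|+N_j|t_{j+1}-2t_j+t_{j-1}|\le C\delta(t_j).
\end{equation}

Suppose that $I=\R$ and that there are consecutive regular critical points $t_0<t_1<\cdots$ with $\inf_jN_j>0$. By \eqref{rec}, the numbers $2(t_{j+1}-t_j)$ converge exponentially fast to some $T_k>0$. Composing the reflections \eqref{refl} at $t_j$ and $t_{j+1}$ shows that $Y(t+T_k)-Y(t)$ decays exponentially. Thus $U$ is asymptotically periodic. If $e=0$, then $\delta=0$. In that case $U$ is even about $t_0$ and $t_1$, and so it is periodic.

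\step{2}{Case (a)}
Take $\eta$ small. By Lemma~\ref{lem:compact} and Proposition~\ref{prop:G}, $V$ is then $\kappa$-close in $C^2$ to a translate of $\phi$ within distance $4T$ of each point of $\overline I$. So the critical points $t_j$ in $I$ are regular, and they are spaced by about $T/2$.

Every limit of translates of $V$ is even about its critical points. Hence $V(t_{j+1})-V(t_{j-1})=o(1)$ uniformly in $j$. With \eqref{rec} and \eqref{adm}, this gives
\[
\sum_{t_j\in I}|V(t_{j+1})-V(t_{j-1})|
\le\sum_{t_j\in I}\min\bigl\{o(1),\,Ce^{-\gamma\operatorname{dist}(t_j,\partial I)}\bigr\}+\frac{C\epsilon_k}{\gamma_k}\longrightarrow0.
\]
Therefore all local minimum values of $V$ in $I$ are $\min\phi+o(1)$. By compactness and uniqueness for \eqref{G}, $(V,V')$ is at distance $o(1)$ from $\Gamma$ on all of $\overline I$. So $I$ has no finite endpoint, and Step 1 applies.

\step{3}{Case (b)}
Put $N(t)=|V(t)-1|+|V'(t)|$. We compare $U(t+\cdot)$ with the constant profile $1$. By Lemma~\ref{lem:stab}, \eqref{slave} and Proposition~\ref{prop:jacobi}, the function $(V(t+\cdot)-1)/N(t)$ approaches the set
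\[
\{a_1\cos\xi_0s+a_2\sin\xi_0s:\ |a_1|+\xi_0|a_2|=1\}
\]
in $C^2_{\rm loc}$ when $k\to\infty$ and $\delta(t)/N(t)\to0$. So there is $\eta'>0$ with the following properties for large $k$. If $\delta(t)<\eta'N(t)$, then $V$ has a critical point $t_0\in[t,t+T]$ with $N_0\ge cN(t)$. If a critical point satisfies $\delta(t_j)<\eta'N_j$, then it is regular and $N_{j+1}\ge N_j/2$.

Fix such a $k$. If $e=0$, then either $N\equiv0$ and $U=1$, or $V$ has two critical points. In the second case $U$ is even about both by \eqref{refl}, and we are done.

For general $e$, suppose first that $N(t)\le e^{-\gamma_kt/2}$ for all large $t$. Then $U-1$ decays exponentially by Lemma~\ref{lem:stab}. Otherwise there are arbitrarily large critical points $t_0$ with $N_0\ge ce^{-\gamma_kt_0/2}$. For large $t_0$, the point $t_0$ is regular and $N_1\ge N_0/2$. As long as the subsequent critical points are regular, \eqref{rec} gives
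\[
\sum_{j\ge1}|N_{j+1}-N_{j-1}|\le C_ke^{-\gamma_kt_0}\le N_0/4.
\]
By induction, all $t_j$ with $j\ge0$ are regular and $N_j\ge N_0/4$. Step 1 completes the proof.
\end{proof}

\section{Chains of bubbles}\label{sec:chain}

This section covers both cases (F) and (G). Put $W_\infty=W$ in case (F) and $W_\infty=\phi_0$ in case (G). An admissible sequence is a \emph{chain} if every limit of translates of $V_k$, along any subsequence, is zero or a translate of $W_\infty$.

The \emph{centers} of a chain are the points $x$ with
\[
V(x)\ge\tfrac12W_\infty(0)\qquad\text{and}\qquad V(x+1)=V(x-1).
\]
By Lemma~\ref{lem:compact}, $(Y,V)$ is close to a translate of $(Y_B,W)$ near each center. It is small far from the centers, and the least distance between centers tends to infinity.

A positive bounded solution of \eqref{E} satisfies $\sup U\le(\sup U)^{2p-1}$, so $\sup U\ge1$. Apply this to the limits of translates of one profile $U_k$ at $\pm\infty$. It follows that the centers form a doubly infinite increasing sequence $(x_j)_{j\in\mathbb Z}$. We write $T_j=x_{j+1}-x_j$.

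\begin{proposition}\label{prop:chain}
The conclusions of Proposition~\ref{prop:key} hold for every chain, for large $k$. Moreover, two chains with zero defect and $\cH=\tilde\cH$ are translates of each other, for large $k$.
\end{proposition}

\subsection{A linear estimate}
We first recall that the limiting bubble is nondegenerate. For the Hartree equation this is known \cite{LLTX}; we include the short argument in the class that we need.

\begin{lemma}\label{lem:nondeg}
Every bounded solution of \eqref{lin} with $\phi=\phi_0$ is a multiple of $\phi_0'$. For fixed $(n,\alpha)$, every bounded solution of
\[
-h^2w''+w=(p-1)WB^{p-2}w+B^{p-1}z,\qquad z=pK*(B^{p-1}w)
\]
is a multiple of $(B',W')$.
\end{lemma}

\begin{proof}
The map $f\mapsto\phi_0^{-1}G*(\phi_0^Pf)$ is a Mehler operator on $L^2(\phi_0^{P+1}\mathrm dt)$. Its eigenvalues are $P^{-j}$, $j\ge0$, and they are simple. Applying this to $f=w/\phi_0$ proves the first assertion.

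For the second, suppose that $|w|\le Ce^{-a\ell|t|}$ with $0\le a\le\beta$. Since $(p-1)\beta=\beta+2-m>2$, the right side of the first equation is $\cO(e^{-(a+1)\ell|t|})$. After finitely many such steps we get $|w|\le CB$. By stereographic projection, $f=w/B$ is then a bounded zonal solution of
\[
\bigl(-\Delta_{\mathbb S^n}+\beta(\beta+1)\bigr)f=\beta(\beta+1)\bigl((p-1)f+p\,\mathcal Rf\bigr).
\]
Here $\mathcal R$ has kernel proportional to $|x-x'|^{-2m}$, and $\mathcal R1=1$. By the Funk--Hecke formula, a component of degree $j$ can be present only if
\[
\frac{(j+\beta)(j+\beta+1)}{\beta(\beta+1)}=p-1+p\prod_{i=0}^{j-1}\frac{m+i}{n-m+i}.
\]
The left side increases with $j$ and the right side decreases. They agree at $j=1$, so the solution space is one-dimensional.
\end{proof}

\begin{lemma}\label{lem:chainlin}
Let $U$ be a chain. Let $(\hat Y,\hat V)$ be pairs with $\hat Y>0$, $h|\hat Y'|\le C\hat Y$,
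\[
\|y\|_\infty+h\|y'\|_\infty+\|z\|_\infty\to0,\qquad\text{and}\qquad\hat V(x_j+1)=\hat V(x_j-1)\ \text{ for all }j.
\]
Put $f=\mathcal A[Y,V]-\mathcal A[\hat Y,\hat V]$ and $g=K*\hat Y^P-\hat V$. Then
\[
\bigl\|\varpi\,(|y|+h|y'|+|z|)\bigr\|_\infty\le C\bigl\|\varpi\,(|f|+|g|)\bigr\|_\infty
\]
for all weights $\varpi(t)=e^{-\gamma|t-t_*|}$ with $t_*\in\R$ and $0\le\gamma\le1/k$.
\end{lemma}

\begin{proof}
By \eqref{diff} and \eqref{ode}, it suffices to bound $y$ and $z$. Suppose that the bound fails along a subsequence. Translate to the origin a point where $\varpi(|y|+|z|)$ is at least half of its supremum. After dividing $y,z,f,g$ by a common constant, we have
\[
|y(0)|+|z(0)|=1,\qquad|y|+|z|\le2e^{|t|/k},\qquad|f|+|g|\le o(1)e^{|t|/k}.
\]
Also $z-g=K*(\mathsf cy)$, where $\mathsf c$ is the difference quotient of the $P$th power between $Y$ and $\hat Y$.

Suppose first that the distance from the origin to the centers tends to infinity. Then $\mathsf c\to0$ locally uniformly, and so does $z$. The right side of \eqref{diff} then tends to zero locally, both for $q=0$ and for $q\ge1$. By \eqref{ode}, $y(0)\to0$. This is a contradiction.

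Otherwise we may assume that a center converges to some $x$, and that $z$ converges locally uniformly to a bounded function $z_\infty$. In case (G), \eqref{slave} with $\zeta=z-g$ shows that $y\to z_\infty$. Hence $z_\infty$ solves \eqref{lin} for $\phi_0(\cdot-x)$. In case (F), we may assume that $y\to y_\infty$ in $C^1_{\rm loc}$. The pair $(\sigma^{-1}B(\cdot-x)^{1-\sigma}y_\infty,z_\infty)$ then solves the translated system of Lemma~\ref{lem:nondeg}.

In both cases the limit is a multiple of the derivative of the bubble. The condition $z_\infty(x+1)=z_\infty(x-1)$ forces this multiple to vanish. This contradicts the normalization.
\end{proof}

\subsection{Interaction of neighboring bubbles}
Let $L=L_k\to\infty$, and put
\[
L'=L-D-2,\qquad \nu=Y_B(L').
\]
For $T\ge2L$, define
\[
\Phi(T)=\iint_{|s|,|s'|\le L'}|K'(T+s'-s)|\,B(s)^pB(s')^p\ud s\ud s',\qquad\Phi_0=\Phi(2L).
\]
The argument of $K'$ exceeds $D$. Hence \eqref{Kb} gives
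\begin{equation}\label{mono}
\Phi(T+a)\le e^{-ca}\Phi(T)\qquad\text{for }a\ge0.
\end{equation}
The next lemma says that $\Phi_0$ is much larger than $B(L')^2$, which is the size of the local terms of $\cH$ in a neck.

\begin{lemma}\label{lem:gain}
There is $\eta\in(0,1)$ such that $\varepsilon:=\nu^{1-\eta}$ satisfies $\varepsilon^{P+1}\le\varepsilon^{2/\sigma}=o(\Phi_0)$.
\end{lemma}

\begin{proof}
Since $\psi(t)/t^2$ is nonincreasing, $\psi(L')=(1-o(1))\psi(L)$. So it suffices to show that $\Phi_0\ge ce^{-(2-c)\psi(L)}$. Put $r=m/\beta$. In case (F), we restrict the integral to $|s|,|s'|\le1$. This gives $\Phi_0\ge ce^{-2r\psi(L)}$, and $r<1$.

In case (G), put $\kappa=\theta/4$, $s_0=(1-\kappa)L$ and $s_1=(1+\kappa)L+1$. By \eqref{Kb}, $|K'|\ge cK$ on $[D,\infty)$. We restrict $s$ to $[s_0-1,s_0]$ and use $W=K*B^p$ to obtain
\[
\Phi_0\ge cB(s_0)^p\bigl(W(s_1)-B(L')^p\bigr).
\]
Since $(1-\theta)(1+\kappa)^2<1<1+\theta$, we have $B(L')^p=o(W(s_1))$. By concavity of $\psi'$,
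\[
\psi(L)-\psi(s_0)\ge\kappa(1-\kappa)L\psi'(L),\qquad\psi(s_1)-\psi(L)\le\kappa(1+2\kappa)L\psi'(L).
\]
For large $k$ we have $p(1-\kappa)-r(1+2\kappa)\ge\theta$. Also $L\psi'(L)\ge\psi(L)$ and $p+r\to2$. Therefore
\[
p\psi(s_0)+r\psi(s_1)\le(2-\kappa\theta/2)\psi(L).\qedhere
\]
\end{proof}

Let $(\xi_i)$ be any increasing sequence with gaps at least $2L$. Put
\[
J_i=[\xi_i-L',\xi_i+L'],\qquad\rho^*=\sum_iB(\cdot-\xi_i)^p\mathbf 1_{J_i},\qquad M(d)=(1+|d|)e^{3|d|/L}.
\]
Fix $j$. On the set $\{s<\xi_j+L'<s'\}$, write $d=s'-s$ and $\mathrm d\mu=|K'(d)|\ud s\ud s'$. Uniformly in the sequence and in $j$, we have
\begin{gather}
\int e^{3d/L}\rho^*(s)\rho^*(s')\ud\mu\le C\Phi_0,\qquad
\int_{(J_j\times J_{j+1})^c}M(d)\rho^*(s)\rho^*(s')\ud\mu=o(\Phi_0),\label{far}\\
\int M(d)\bigl(\rho^*(s)+\rho^*(s')+\varepsilon\bigr)\ud\mu\le C\varepsilon.\label{neck}
\end{gather}

To prove \eqref{far}, consider two intervals whose centers are $2L+a$ apart. On their product $d\le4L+a$, and by \eqref{mono} their unweighted contribution is at most $e^{-ca}\Phi_0$. There are $N$ relevant pairs whose indices differ by $N$, and for these $a\ge2L(N-1)$. Summing gives \eqref{far}.

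To prove \eqref{neck}, note that
\[
\int\bigl(\rho^*(s)+\rho^*(s')\bigr)\ud\mu=(K*\rho^*)(\xi_j+L')\le\sum_iW(\xi_j+L'-\xi_i)\le C\nu.
\]
By \eqref{Kb}, $\int M^{1/\eta}\ud\mu\le C$. H\"older's inequality now gives \eqref{neck}.

\subsection{Comparison of two chains}

\begin{proof}[Proof of Proposition~\ref{prop:chain}]
We compare $U$ with a second chain $\tilde U$, whose centers are $\tilde x_j$ and whose gaps are $\tilde T_j$. We consider two situations:
\begin{enumerate}
\item[(I)] $\tilde U=U$ and $\tilde x_j=x_{j+1}$;
\item[(II)] both defects vanish and $\tilde\cH=\cH$.
\end{enumerate}
Let $2L$ be the infimum of all the gaps $T_j$ and $\tilde T_j$. Write $\rho=Y^P=U^p$. The intervals $J_j$ and the function $\rho^*$ refer to the centers $x_j$, unless we say otherwise.

\step{1}{Approximation by bubbles}
Let $(\chi_j)$ be a partition of unity that passes from $\chi_j=1$ to $\chi_{j+1}=1$ within distance $h$ of the midpoint of $[x_j,x_{j+1}]$. We require $h|\chi_j'|+h^2|\chi_j''|\le C$. Put
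\[
Y^0=\sum_j\chi_jY_B(\cdot-x_j),\qquad V^0=\sum_j\chi_jW(\cdot-x_j).
\]
In each transition interval the two terms of $Y^0$ are comparable. Also $h|Y_B'|+h^2|Y_B''|\le CY_B$. Hence $h|(Y^0)'|\le CY^0$ and $|\mathcal A[Y^0,V^0]|\le CY_B(L)$. For every $j$,
\[
B(\cdot-x_j)^p-CB(L)^p\le(Y^0)^P\le\sum_iB(\cdot-x_i)^p.
\]
Convolution with $K$ gives $|K*(Y^0)^P-V^0|\le CY_B(L)$. Lemma~\ref{lem:chainlin} with $\gamma=0$ therefore yields
\[
\|Y-Y^0\|_\infty+\|V-V^0\|_\infty\le C\bigl(Y_B(L)+\|e\|_\infty\bigr).
\]

By \eqref{adm}, $\|e\|_\infty=o(\inf Y)$. Evaluating at a midpoint, we get $\inf U\le CB(L)$, so the term $\|e\|_\infty$ can be dropped. With Young's inequality, we obtain for every $\kappa>0$
\begin{equation}\label{shape}
Y+V\le C\nu\ \text{ outside the interiors of the }J_j,\qquad
\rho\le C(\rho^*+\nu^P),\qquad|\rho-\rho^*|\le\kappa\rho^*+C_\kappa\nu^P.
\end{equation}
The same estimates hold for $\tilde U$ with its own centers.

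\step{2}{All gaps are almost equal}
We evaluate \eqref{H} at $t_j=x_j+L'$. By \eqref{shape}, the local terms are $\cO(\varepsilon^{2/\sigma})$. For the double integral we use \eqref{far}--\eqref{shape}, letting first $k\to\infty$ and then $\kappa\to0$. With Lemma~\ref{lem:gain}, this gives
\[
\cH(t_j)=\Phi(T_j)+o(\Phi_0),\qquad\tilde\cH(\tilde x_j+L')=\Phi(\tilde T_j)+o(\Phi_0),
\]
uniformly in $j$. By \eqref{Hprime} and \eqref{adm}, the oscillation of $\cH$ on $\R$ is $o((\inf U)^2)$, and hence $o(\Phi_0)$. So all the numbers $\Phi(T_j)$ and $\Phi(\tilde T_j)$ agree up to $o(\Phi_0)$. Their supremum is $\Phi_0$. By \eqref{mono},
\[
T_j=2L+o(1),\qquad\tilde T_j=2L+o(1),
\]
uniformly in $j$.

\step{3}{The gaps control the shape}
Put $\lambda_i=|T_i-\tilde T_i|$. Choose a diffeomorphism $\tau$ of $\R$ with
\[
\tau(t)=t+\tilde x_i-x_i\qquad\text{for }|t-x_i|\le L-1.
\]
On the remaining part of $[x_i,x_{i+1}]$ we require $|\tau'-1|+|\tau''|\le C\lambda_i$. Put $\hat Y=\tilde Y\circ\tau$, $\hat V=\tilde V\circ\tau$ and $\hat\rho=\hat Y^P$.

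Let $\gamma=\min\{\gamma_k,1/L\}$. Fix $j$, and define
\[
\varpi(t)=e^{-\gamma|t-x_j|},\qquad\Lambda_j=\sup_i\varpi(x_i)\lambda_i,\qquad
E_j=\bigl\|\varpi\,(|e|+|\tilde e\circ\tau|)\bigr\|_\infty.
\]
We claim that
\begin{equation}\label{Lip}
\varpi\,(|y|+h|y'|+|z|)\le C(\varepsilon\Lambda_j+E_j).
\end{equation}
By Lemma~\ref{lem:chainlin}, it suffices to bound $f$ and $g$. Where $\tau$ is not a translation, \eqref{shape} and \eqref{A} give $\tilde Y+h|\tilde Y'|+h^2|\tilde Y''|\le C\nu$. Thus $\varpi|f|\le C(\nu\Lambda_j+E_j)$. Next,
\[
g(t)=\int\bigl[K(t-s)-K(\tau(t)-\tau(s))\,\tau'(s)\bigr]\hat\rho(s)\ud s.
\]
The factor $\tau'-1$ contributes at most $C\nu^P\Lambda_j/\varpi(t)$.

For the rest, put $\tau_\vartheta(t)=(1-\vartheta)t+\vartheta\tau(t)$ and $d_\vartheta=\tau_\vartheta(t)-\tau_\vartheta(s)$, for $0\le\vartheta\le1$. Summing over the transition intervals between $s$ and $t$, we get
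\begin{equation}\label{shift}
|\partial_\vartheta d_\vartheta|\le C\Lambda_j\,\varpi(t)^{-1}e^{3|d_\vartheta|/L}.
\end{equation}
The derivative vanishes if $s$ and $t$ lie in the same interval $[x_i-L+1,x_i+L-1]$. Let $S_t$ be the set of all other $s$.

The points $\tau_\vartheta(x_i)$ have gaps at least $2L$. If $\rho^*_\vartheta$ denotes the function $\rho^*$ for these centers, then
\begin{equation}\label{inter}
\hat\rho\circ\tau_\vartheta^{-1}\le C(\rho_\vartheta^*+\nu^P).
\end{equation}
Whenever $J_i$ meets $S_t$, the point $\tau_\vartheta(x_i)$ is at distance at least $L-1$ from $\tau_\vartheta(t)$. Hence $\int_{S_t}K(d_\vartheta)\hat\rho(s)\ud s\le C\nu$. By \eqref{Kb}, \eqref{shift} and H\"older's inequality, the remaining part of $\varpi|g|$ is at most
\[
C\Lambda_j\int_0^1\!\!\int_{S_t}M(d_\vartheta)K(d_\vartheta)\hat\rho(s)\ud s\ud\vartheta\le C\nu^{1-\eta}\Lambda_j.
\]
This proves \eqref{Lip}.

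\step{4}{The invariant controls the gaps}
We estimate $\Delta_j=\tilde\cH(\tau(t_j))-\cH(t_j)$. In terms of $Y$, the local part of $\cH$ is
\[
\frac p2\Bigl(Y^{2/\sigma}-\sigma^{-2}Y^{2/\sigma-2}(hY')^2\Bigr)-VY^P.
\]
Along the segment joining the two sets of data at $t_j$, we have $h|Y'|\le Y\le C\varepsilon$ and $V\le C\varepsilon$. By \eqref{Lip}, the local part contributes $\cO(\varepsilon^{2/\sigma}\Lambda_j+E_j)$ to $\Delta_j$.

The nonlocal part of $\tilde\cH(\tau(t_j))$ is
\[
\iint_{s<t_j<s'}\bigl|K'\bigl(\tau(s')-\tau(s)\bigr)\bigr|\,(\hat\rho\tau')(s)\,(\hat\rho\tau')(s')\ud s\ud s'.
\]
We first replace the argument of $K'$ by $s'-s$. On $J_j\times J_{j+1}$, this changes the argument by the constant $T_j-\tilde T_j$. By Step 2, the integral over this set is $(1+o(1))\Phi_0$. By \eqref{Kb}, it therefore changes by at least $c\lambda_j\Phi_0$ in absolute value.

On the rest of the domain, the argument changes only if $[s,s']$ meets a transition interval. In that case all intermediate arguments $d$ exceed $D$, so $|K''(d)|\le Cd|K'(d)|$. We use \eqref{shift} and \eqref{inter}, and apply \eqref{far} and \eqref{neck} to the centers $\tau_\vartheta(x_i)$. The resulting change is at most $\Lambda_j(o(\Phi_0)+C\varepsilon^{P+1})$.

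Next we replace $\hat\rho\tau'$ by $\rho$. By \eqref{Lip}, \eqref{shape} and Young's inequality,
\[
\varpi\,|\hat\rho\tau'-\rho|\le C(\varepsilon\Lambda_j+E_j)(Y+\hat Y)^{P-1}
\le\Lambda_j(\kappa\rho^*+C_\kappa\varepsilon^P)+CE_j.
\]
On the domain of integration, $\varpi(s)^{-1}+\varpi(s')^{-1}\le Ce^{(s'-s)/L}$. By \eqref{far} and \eqref{neck}, this replacement costs at most $\Lambda_j(C\kappa\Phi_0+C_\kappa\varepsilon^{P+1})+CE_j$.

Now fix $\kappa$ small and take $k$ large. By Lemma~\ref{lem:gain}, the preceding estimates give
\[
\lambda_j\le\tfrac12\Lambda_j+C_k\bigl(E_j+|\Delta_j|\bigr)\qquad\text{for all }j.
\]
Multiply by $e^{-\gamma|x_j-x_i|}$ and take the supremum over $j$. Since $\sup_je^{-\gamma|x_j-x_i|}\Lambda_j=\Lambda_i<\infty$, we obtain
\begin{equation}\label{final}
\Lambda_i\le C_k\sup_je^{-\gamma|x_j-x_i|}\bigl(E_j+|\Delta_j|\bigr).
\end{equation}

\step{5}{Conclusion}
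In situation (II), $E_j=\Delta_j=0$. By \eqref{final} and \eqref{Lip}, $\tilde U(\tilde x_0+\cdot)=U(x_0+\cdot)$. This is the uniqueness statement. The choice $\tilde U=U$, $\tilde x_j=x_{j+1}$ shows that $U$ is periodic. The choice $\tilde U(t)=U(-t)$, $\tilde x_j=-x_{-j}$ shows that $U$ is even about $x_0$.

In situation (I), \eqref{adm} and \eqref{Hprime} give $E_j+|\Delta_j|\le C_ke^{-\gamma|x_j|}$. By \eqref{final}, $\Lambda_j\le C_ke^{-\gamma|x_j|}$. So $T_j$ converges exponentially fast to some $T>0$ as $j\to+\infty$. Thus $\tau(t)-t-T$ decays exponentially as $t\to+\infty$. By \eqref{Lip}, so does $Y\circ\tau-Y$. Since $Y$ is Lipschitz and bounded below, $U$ is asymptotically periodic.
\end{proof}

\section{Classification and asymptotics}\label{sec:end}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Consider case (G). If translates of $V_k$ converge along a subsequence to a nonconstant periodic solution of \eqref{G}, then Proposition~\ref{prop:near}(a) applies. Otherwise, by Lemma~\ref{lem:compact} and Proposition~\ref{prop:G}, the curve $(V_k,V_k')$ lies within distance $o(1)$ of the union of
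\[
\{(1,0)\}\qquad\text{and}\qquad\{(0,0)\}\cup\{(\phi_0(t),\phi_0'(t)):t\in\R\}.
\]
These compact sets are disjoint, and the curve is connected. So along a subsequence it stays near only one of them. Then either Proposition~\ref{prop:near}(b) or Proposition~\ref{prop:chain} applies.

In case (F), we show that the sequence is a chain. Near points where $U_k\to0$, the limit of the translates is zero, so $\cH\to0$ at those points. By \eqref{Hprime} and \eqref{adm}, $\cH\to0$ uniformly on $\R$. By Proposition~\ref{prop:lower}, every limit of translates is zero, or a translate of $B$, or bounded below by $\varepsilon_1$.

Suppose that the last possibility occurs for $U_k(t_k+\cdot)$. Let $s_k$ be a point closest to $t_k$ at which $U_k=\varepsilon_1/2$. Then $|s_k-t_k|\to\infty$. A limit of $U_k(s_k+\cdot)$ equals $\varepsilon_1/2$ at the origin and is at least $\varepsilon_1/2$ on a half-line. It is of none of the three types, which is a contradiction. So the sequence is a chain, and Proposition~\ref{prop:chain} applies.
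\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:neck}]
Part (i) follows from Theorem~\ref{thm:known} and Proposition~\ref{prop:lower}, because a bubble is not singular.

Suppose that (ii) fails for every $\varepsilon_0$. Then there is a sequence of counterexamples whose necksizes tend to zero. A global singular solution gives a profile with zero defect. A local one gives a profile satisfying \eqref{adm}, by Lemma~\ref{lem:glue}. In both cases $\inf U_k\to0$, so Proposition~\ref{prop:key} applies.

Along a subsequence, the global solutions are therefore Delaunay solutions. For the local ones, $U-U_*$ decays exponentially for some positive periodic solution $U_*$ of \eqref{E}. Together with $\cU=U(1+\cO(e^{-\ell t}))$, this is \eqref{asym}. Finally, two sequences of global solutions with necksizes tending to zero are chains, by the preceding proof. If their invariants agree, they are translates of each other by Proposition~\ref{prop:chain}. Each of these conclusions contradicts the choice of the counterexamples.

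For (iii), let $T\ge2$. We maximize $\int_0^T(K*|U|^p)|U|^p$ among $T$-periodic functions with $\int_0^T(h^2U'^2+U^2)=1$. Since $K\in L^1$ and $H^1(\R/T\mathbb Z)$ embeds compactly in the continuous functions, there is a nonnegative maximizer. A fixed bump shows that the maximum $M_T$ is at least $c$, independently of $T$.

Multiplying the maximizer by $M_T^{-1/(2p-2)}$ gives a periodic solution $U$ of \eqref{E} with $\int_0^TU^2\le C$. It is positive by the maximum principle, and smooth by the equation. Since $\min U\le CT^{-1/2}$, its necksize tends to zero as $T\to\infty$. For large $T$ it is not constant, because the only positive constant solution is $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\delta n>2$. Then Conjecture~\ref{conj}(i) follows from Theorem~\ref{thm:neck}(iii).

Suppose that one of the other assertions fails for some $\delta$ and arbitrarily large $n$. Then there are counterexamples $u_k$ with $n_k\to\infty$ and, along a subsequence, $\alpha_k/n_k\to\theta\in[\delta,1-\delta]$. This is case (G). By Theorem~\ref{thm:known}, Proposition~\ref{prop:lower} and Lemma~\ref{lem:glue}, the $u_k$ give an admissible sequence of profiles. The defect is zero whenever $u_k$ is global.

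By Proposition~\ref{prop:key}, along a subsequence each global $u_k$ is a Delaunay solution with $\mathsf U$ even about some point. As in the previous proof, each local $u_k$ satisfies \eqref{asym}. This contradicts the choice of the $u_k$.
\end{proof}

\end{document}
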